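\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cv}{\mathcal V}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pw}{\pitchfork}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Inj}{Inj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
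\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Adjoint functor theorems up to trivial fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For categories enriched in a monoidal model category, Bourke, Lack and Vok\v{r}\'{\i}nek gave sufficient conditions for the existence of a weak left adjoint with shrinkable comparison maps. We obtain comparison maps which are trivial fibrations, and give conditions on the functor which are necessary as well as sufficient. For accessible categories this needs no large cardinals. The version with a solution set condition, for categories which embed in locally presentable ones, is equivalent to weak Vop\v{e}nka's principle. We deduce a characterisation of enriched injectivity classes over any combinatorial base, answering a question of Lack and Rosick\'y, and apply the results to $\infty$-cosmoi.
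\end{abstract}

\maketitle

\section{Introduction}

Freyd's general adjoint functor theorem is a characterisation. A functor $U\colon\cb\to\ca$ with complete domain has a left adjoint exactly when
\begin{itemize}
\item it satisfies the solution set condition, and
\item it is continuous.
\end{itemize}
Bourke, Lack and Vok\v{r}\'{\i}nek \cite[Theorem~7.7]{BLV} extended the sufficiency of these conditions to categories enriched in a monoidal model category $\cv$. If $\cb$ has powers and enough cofibrantly-weighted limits, and $U$ preserves these and satisfies the solution set condition, they find for each $A\in\ca$ a morphism $\eta\colon A\to UL$ whose comparison maps
\begin{equation}\label{eq:comparison}
\cb(L,C)\longrightarrow\ca(A,UC)
\end{equation}
are \emph{shrinkable}: they have a section which is a fibrewise homotopy inverse. One then says that $U$ has a left \emph{shrink-adjoint}.

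Two features of the classical theory are lost here. The continuity hypothesis is no longer necessary \cite[Example~7.12]{BLV}. Moreover, shrinkable maps of simplicial sets need not be fibrations and are not stable under cofibrantly-weighted limits, so the simplicial cocompleteness theorem of \cite[Section~9.4]{BLV} comes without a converse.

We shall ask instead that the maps \eqref{eq:comparison} be \emph{trivial fibrations}, and then speak of a left \emph{lift-adjoint}. In the situation of \cite{BLV} a lift-adjoint is always a shrink-adjoint. The notion is case (d) of the enriched weakness of Lack and Rosick\'y \cite{LR}. They proved their structure theorems in three special cases, and asked for conditions on a monoidal model category under which these theorems hold.

As a first step, Theorem~\ref{thm:regular} shows that under the unchanged hypotheses of \cite{BLV}, the map \eqref{eq:comparison} is a trivial fibration whenever $C$ is \emph{regular}. This covers every object of the standard $\infty$-cosmoi.

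Our two main results dispense with regularity and with preservation of limits. They concern \emph{cellularly complete} $\cb$, which have certain cofibrantly-weighted limits and certain limits of towers, and \emph{weakly continuous} $U$. For weak continuity it suffices that the comparison maps for these limits be split epimorphisms.
\begin{itemize}
\item (Theorem~\ref{thm:accessible}.) Let $\cv$ be combinatorial, $\cb$ accessible and cellularly complete, and $U$ accessible. Then $U$ has a left lift-adjoint if and only if it is weakly continuous.
\item (Theorem~\ref{thm:wvp}.) Assume weak Vop\v{e}nka's principle. Let $\cv$ be arbitrary, and let $\cb$ be cellularly complete, with underlying category a full subcategory of a locally presentable one. Then $U$ has a left lift-adjoint if and only if it is weakly continuous and satisfies the solution set condition.
\end{itemize}
The second statement is in fact equivalent to weak Vop\v{e}nka's principle (Theorem~\ref{thm:reversal}).

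Towers do not occur in \cite{BLV}, but they are forced by the stronger conclusion. An accessible $\cv$-category has lift-colimits if and only if it is cellularly complete, if and only if it is a small injectivity class relative to the trivial fibrations (Theorem~\ref{thm:colimits}). With cofibrantly-weighted limits alone, which is the form considered in \cite{LR}, this is false for simplicial sets, even if countable towers are added (Example~\ref{ex:almost}).

The 2-categorical case of Theorem~\ref{thm:colimits} goes back to \cite[Theorem~9.4]{LR}, and was revisited by Lack and Tendas \cite{LT}. Bourke and Lack \cite{BL} found many more $\infty$-cosmoi to which \cite{BLV} applies. For universal properties which hold up to weak equivalence, there are the adjoint functor theorems of Nguyen, Raptis and Schrade \cite{NRS}, and the theorem of Casacuberta and Guti\'errez \cite{CG} that homotopy reflectivity is equivalent to weak Vop\v{e}nka's principle.

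Both main proofs use the dual of the small object argument. The difficulty is that objects are not cosmall, so that the resulting tower has no evident reason to stop; compare \cite{CR}. In the accessible case we extract a homogeneous pattern from the tower and collapse it by a colimit. The extraction uses the Erd\H{o}s--Rado theorem in the manner of Morley \cite{Morley}. In the other case we split one step of the tower by adapting an argument of Wilson \cite{Wilson}.

Sections~\ref{sect:setting} and~\ref{sect:cellular} contain the definitions and prove the necessity of our conditions. Sections~\ref{sect:regular}--\ref{sect:wvp} prove the three adjoint functor theorems. Section~\ref{sect:colimits} treats colimits, and Section~\ref{sect:examples} interprets the results for particular bases.

\section{The setting}\label{sect:setting}

We work in G\"odel--Bernays set theory with global choice. Throughout, $\cv$ is a complete and cocomplete symmetric monoidal model category whose unit $I$ is cofibrant. An \emph{element} of $X\in\cv$ is a morphism $I\to X$; thus trivial fibrations are surjective on elements. We write $\cb_0$ for the underlying category of a $\cv$-category, $X\pw C$ and $X\cdot C$ for powers and copowers, and $f^*$ and $f_*$ for pre- and postcomposition. Limits and colimits in a $\cv$-category are meant in the enriched sense.

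\subsection{Shrink-adjoints}
The following notions are those of \cite{BLV}. An \emph{interval} is a factorisation of the codiagonal of $I$ into a cofibration $(d~c)\colon I+I\to J$ and a weak equivalence $e\colon J\to I$. A morphism $q\colon E\to D$ of $\cv$ is \emph{shrinkable} if there are a section $s$, an interval $J$, and a morphism $h\colon J\otimes E\to E$ with
\begin{equation}\label{eq:shrink}
h(d\otimes E)=sq,\qquad h(c\otimes E)=1,\qquad qh=q(e\otimes E).
\end{equation}
A weight $Q\colon\cd\to\cv$ is \emph{cofibrant} if $[\cd,\cv](Q,-)$ sends pointwise trivial fibrations to trivial fibrations.

A $\cv$-functor $P$ from a small $\cd$ to the unit $\cv$-category determines a weight $IP$ all of whose values are $I$. One says that $\cb$ has, and $U$ preserves, \emph{enough cofibrantly-weighted limits} if for each such $P$ there is a pointwise trivial fibration $Q\to IP$, with $Q$ cofibrant, such that $\cb$ has and $U$ preserves $Q$-weighted limits.

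\subsection{Lift-adjoints}
For a $\cv$-functor $F\colon\cb\to\cv$, let $\El(F)$ be the ordinary category of pairs $(L,\eta)$ with $\eta$ an element of $FL$. Each such pair induces a $\cv$-natural transformation $\hat\eta\colon\cb(L,-)\to F$. For a morphism $u\colon(L',\eta')\to(L,\eta)$ we have $\hat\eta=\hat\eta'u^*$.

\begin{definition}
The pair $(L,\eta)$ is a \emph{lift-representation} of $F$ if every component of $\hat\eta$ is a trivial fibration. A $\cv$-functor $U\colon\cb\to\ca$ has a \emph{left lift-adjoint} if each $\ca(A,U-)$ has a lift-representation.
\end{definition}

In this language, the solution set condition for $U$ says that each $\El(\ca(A,U-))$ has a weakly initial set of objects.

\begin{proposition}\label{prop:stronger}
Suppose that $\cb$ has and $U$ preserves powers, or that every object of $\cv$ is cofibrant. Then a left lift-adjoint of $U$ is a left shrink-adjoint.
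\end{proposition}

\begin{proof}
Let $q\colon E\to D$ be the comparison map at $C$. Under either hypothesis $[X,q]$ is a trivial fibration for every $X$; under the first, this is because it is the comparison map at $X\pw C$. Lifting $1_D$ through $[D,q]$ gives $s$. Lifting $I+I\to J$ against $[E,q]$ then gives $h$.
\end{proof}

\section{Cellular limits and weak continuity}\label{sect:cellular}

\subsection{Cellular limits}
Let $L\in\cb$, and consider a small family of cofibrations $i_k\colon X_k\to Y_k$, objects $C_k\in\cb$, and morphisms $x_k\colon X_k\to\cb(L,C_k)$. A \emph{filler object} for these data consists of $p\colon P\to L$ and morphisms $\ell_k\colon Y_k\to\cb(P,C_k)$ with $\ell_ki_k=p^*x_k$, such that the induced square
\[
\xymatrix{
\cb(B,P)\ar[r]\ar[d]_{p_*} & \prod_k[Y_k,\cb(B,C_k)]\ar[d]\\
\cb(B,L)\ar[r] & \prod_k[X_k,\cb(B,C_k)]}
\]
is a pullback for all $B$. We call $p$ a \emph{filler projection}. If $\cb$ has products and powers, then $p$ is just a pullback of $\prod_k i_k\pw C_k$.

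A \emph{tower} is a contravariant functor on an ordinal or on the class $\Ord$ of all ordinals. We write its transition maps as $\pi_{\beta,\alpha}\colon L_\beta\to L_\alpha$. A tower in $\cb$ is \emph{cellular} if each $\pi_{\alpha+1,\alpha}$ is a filler projection, and $L_\gamma=\lim_{\alpha<\gamma}L_\alpha$ at each limit ordinal $\gamma>0$ of its domain.

\begin{definition}
The \emph{cellular limits} are the products, the filler objects, and the limits of small cellular towers. A $\cv$-category which has them all is \emph{cellularly complete}.
\end{definition}

\begin{remark}\label{rmk:weights}
Products and filler objects are cofibrantly-weighted limits. For a filler object, take $\cd$ to be the full subcategory on $L$ and the $C_k$. The weight is obtained from $\cd(L,-)$ by attaching the cells $i_k\cdot\cd(C_k,-)$ along the $x_k$, and is cofibrant by the pushout-product axiom. Conversely, if a weight is a cell complex built from such cells, then the corresponding limits are computed by cellular towers starting at the terminal object. In particular, a cellularly complete simplicial category has powers and enough cofibrantly-weighted limits.
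\end{remark}

\subsection{Weak continuity}
Let $\cb$ be cellularly complete and $F\colon\cb\to\cv$. A \emph{problem} on $(L,\eta)\in\El(F)$ is a quadruple $(i,C,x,y)$, with $i$ a cofibration, forming a commutative square
\[
\xymatrix{X\ar[r]^-x\ar[d]_i & \cb(L,C)\ar[d]^{\hat\eta}\\ Y\ar[r]_-y & FC.}
\]
A morphism $u\colon(L',\eta')\to(L,\eta)$ \emph{solves} the problem if there is an $\ell\colon Y\to\cb(L',C)$ with $\ell i=u^*x$ and $\hat\eta'\ell=y$. In that case any composite $uv$ solves it too, and $u$ also solves its \emph{image} $(i,C',g_*x,Fg\circ y)$ under any $g\colon C\to C'$. The pair $(L,\eta)$ is a lift-representation exactly when its identity solves every problem.

Given a set of problems $(i_k,C_k,x_k,y_k)$ on $(L,\eta)$, an \emph{extension} by this set is a morphism $p\colon(P,\eta')\to(L,\eta)$ such that $P$ is the filler object of the $(i_k,C_k,x_k)$ and $\hat\eta'\ell_k=y_k$ for all $k$. An extension solves each of the given problems.

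\begin{definition}\label{def:weak}
We say that $F$ is \emph{weakly continuous} if the following hold.
\begin{enumerate}
\item[(W1)] Each comparison $F(\prod_kC_k)\to\prod_kFC_k$ is surjective on elements.
\item[(W2)] Let $\Sigma$ assign to each object of $\El(F)$ a set of problems on it. Then any object $(L_0,\eta_0)$ begins a \emph{$\Sigma$-tower}: a tower $(L_\alpha,\eta_\alpha)_{\alpha\in\Ord}$ in $\El(F)$, lying over a cellular tower, in which each $\pi_{\alpha+1,\alpha}$ is an extension by $\Sigma(L_\alpha,\eta_\alpha)$.
\end{enumerate}
A $\cv$-functor $U\colon\cb\to\ca$ is weakly continuous if each $\ca(A,U-)$ is so.
\end{definition}

\begin{proposition}\label{prop:sufficient}
If the comparison maps of $F$ for all cellular limits are surjective on elements, then $F$ is weakly continuous. In particular, any $\cv$-functor preserving cellular limits is weakly continuous.
\end{proposition}

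\begin{proof}
Only (W2) needs comment, and we build the tower recursively. At a successor stage, $\eta_\alpha$ and the $y_k$ form an element of the codomain of the comparison map for the filler object, and we take $\eta_{\alpha+1}$ to be a preimage. At a limit stage we take a preimage of the family $(\eta_\alpha)_{\alpha<\gamma}$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $F$ has a lift-representation $(R,\rho)$, then $F$ is weakly continuous and $(R,\rho)$ is weakly initial in $\El(F)$.
\end{proposition}

\begin{proof}
Weak initiality holds because $\hat\rho$ is surjective on elements. A family of elements of the $FC_k$ therefore comes from a morphism $R\to\prod_kC_k$, which gives (W1).

For (W2) we construct the tower together with a cone $f_\alpha\colon(R,\rho)\to(L_\alpha,\eta_\alpha)$, beginning with any $f_0$. Given $f_\alpha$, each member of $\Sigma(L_\alpha,\eta_\alpha)$ yields a problem $(i_k,C_k,f_\alpha^*x_k,y_k)$ on $(R,\rho)$, and this has a diagonal $m_k$. The universal property of the filler object gives an $f_{\alpha+1}$ over $f_\alpha$ with $f_{\alpha+1}^*\ell_k=m_k$. Putting $\eta_{\alpha+1}=Ff_{\alpha+1}\circ\rho$, we have $\hat\eta_{\alpha+1}\ell_k=\hat\rho m_k=y_k$. At a limit stage the cone induces $f_\gamma$, and we put $\eta_\gamma=Ff_\gamma\circ\rho$.
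\end{proof}

\section{The adjoint functor theorem in the regular case}\label{sect:regular}

For a cofibration $i\colon X\to Y$ and an interval $J$, let $M$ be the pushout of $i$ and $d\otimes X\colon X\to J\otimes X$. Let $j\colon X\to M$ be induced by $c\otimes X$. Let $t\colon M\to Y$ be the identity on $Y$ and $i(e\otimes X)$ on $J\otimes X$, so that $tj=i$.

\begin{definition}
An object $C$ of a $\cv$-category with powers is \emph{regular} if for all such $i$ and $J$ there is an $r\colon M\pw C\to Y\pw C$ with
\[ r\circ(t\pw C)=1,\qquad (i\pw C)\circ r=j\pw C. \]
\end{definition}

Informally, $i\pw C$ admits a transport along paths under which constant paths act as the identity. The idea and the name come from the regular lifting functions of Hurewicz \cite{Hurewicz}.

\begin{theorem}\label{thm:regular}
Let $\cb$ have powers and enough cofibrantly-weighted limits, and let $U\colon\cb\to\ca$ preserve them and satisfy the solution set condition. Then each $A\in\ca$ admits an $\eta\colon A\to UL$ for which \eqref{eq:comparison} is shrinkable for every $C$, and is a trivial fibration for every regular $C$.
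\end{theorem}

\begin{proof}
Put $F=\ca(A,U-)$. By \cite[Theorem~7.7]{BLV}, recalled in the introduction, there is an $(L,\eta)$ with all components of $\hat\eta$ shrinkable. Let $q\colon E\to FC$ be the component at a regular $C$, with $s$ and $h$ as in \eqref{eq:shrink}. Since $F$ preserves powers, the component at any $Z\pw C$ is $[Z,q]$.

Suppose that $qx=yi$ with $i\colon X\to Y$ a cofibration. The morphisms $sy$ and $h(J\otimes x)$ agree on $X$, and so define $m\colon M\to E$. This satisfies $mj=x$ and $qm=yt$. Regard $m$ as a morphism $L\to M\pw C$, and let $\ell\colon Y\to E$ correspond to $rm\colon L\to Y\pw C$. The second equation for $r$ gives $\ell i=mj=x$. Naturality of $\hat\eta$ and the first equation give
\[ q\ell=Fr(qm)=Fr(yt)=F\bigl(r\circ(t\pw C)\bigr)(y)=y.\qedhere \]
\end{proof}

\section{The adjoint functor theorem in the accessible case}\label{sect:accessible}

In this section $\cv$ is combinatorial, with a set $\ci$ of generating cofibrations. As in \cite[Section~8.2]{BLV}, a $\cv$-category $\cb$ is \emph{accessible} if it is the free completion of a small $\cv$-category $\cb_\lambda$ under $\lambda$-filtered colimits. Here the regular cardinal $\lambda$ is such that $\cv$ is locally $\lambda$-presentable as a closed category.

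The category $\cb_0$ is then accessible. We identify $\cb$ with a replete full subcategory of $\ck=[\cb_\lambda\op,\cv]$; the inclusion preserves $\lambda$-filtered colimits and all limits which exist.

We call $F\colon\cb\to\cv$ \emph{accessible} if it preserves $\mu$-filtered colimits for some regular $\mu$, and $U\colon\cb\to\ca$ accessible if each $\ca(A,U-)$ is so. This includes the usual accessible $\cv$-functors between accessible $\cv$-categories, but places no condition on $\ca$.

\begin{theorem}\label{thm:accessible}
Let $\cv$ be combinatorial and let $\cb$ be accessible and cellularly complete. An accessible $F\colon\cb\to\cv$ has a lift-representation if and only if it is weakly continuous. Hence an accessible $U\colon\cb\to\ca$ has a left lift-adjoint if and only if it is weakly continuous.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Collapsing long towers}
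For a functor $\Phi\colon\cm\op\times\cm\to\Set$ we write $g\sigma f$ for $\Phi(f,g)(\sigma)$.

\begin{proposition}\label{prop:collapse}
Let $\cm$ be a locally $\mu$-presentable category, let $\Phi\colon\cm\op\times\cm\to\Set$ be a functor, and let $\varepsilon\colon\Phi\to\cm(-,-)$ be natural. Suppose that
\begin{enumerate}[(a)]
\item each $\Phi(-,Z)$ sends connected colimits to limits;
\item $\Phi(A,-)$ preserves $\mu$-filtered colimits whenever $A$ is $\mu$-presentable;
\item for each ordinal $\kappa$ there is a tower $(L_\alpha)_{\alpha\le\kappa}$ in $\cm$ with every $\pi_{\alpha+1,\alpha}$ in the image of $\varepsilon$.
\end{enumerate}
Then some identity morphism is in the image of $\varepsilon$.
\end{proposition}

\begin{proof}
Let $\cg$ be a set of representatives for the $\mu$-presentable objects.

\emph{Step 1: approximation.} Fix $\kappa$ and a tower as in (c). Choose $s_\alpha$ with $\varepsilon(s_\alpha)=\pi_{\alpha+1,\alpha}$, and for $\beta>\alpha$ put $s_{\beta,\alpha}=s_\alpha\pi_{\beta,\alpha+1}\in\Phi(L_\beta,L_\alpha)$. Then $\varepsilon(s_{\beta,\alpha})=\pi_{\beta,\alpha}$ and $s_{\beta,\alpha}\pi_{\gamma,\beta}=s_{\gamma,\alpha}$.

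For a finite subset $a=\{\alpha_1>\dots>\alpha_n\}$ of $\kappa$, put $a_i=a\setminus\{\alpha_i\}$ and $m(a)=\alpha_n$, with $m(\varnothing)=\kappa$. By induction on $n$ we choose $A_a\in\cg$ and $x_a\colon A_a\to L_{m(a)}$, taking $A_\varnothing$ to be initial. For $n\geq1$ we also choose
\[ d^a_i\colon A_{a_i}\to A_a\quad(1\le i\le n),\qquad \sigma^a\in\Phi(A_{a_n},A_a) \]
in such a way that
\begin{align}
x_ad^a_i&=\pi_{m(a_i),m(a)}\,x_{a_i}, & x_a\sigma^a&=s_{m(a_n),m(a)}\,x_{a_n},\label{eq:over}\\
\varepsilon(\sigma^a)&=d^a_n, & \sigma^ad^{a_n}_i&=d^a_i\sigma^{a_i}\quad(1\le i<n).\label{eq:pattern}
\end{align}
To do so, write $L_{m(a)}$ as a $\mu$-filtered colimit of objects of $\cg$. Using (b), we can satisfy \eqref{eq:over} with $x_a$ one of the coprojections. We claim that the equations \eqref{eq:pattern} then hold after applying $x_a$. In the first, both sides become $\pi_{m(a_n),m(a)}x_{a_n}$. For the second, put $b=a\setminus\{\alpha_i,\alpha_n\}$ and note that $m(a_i)=m(a)$. Then
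\[
x_a\sigma^ad_i^{a_n}=s_{m(a_n),m(a)}\pi_{m(b),m(a_n)}x_b=s_{m(b),m(a)}x_b=x_{a_i}\sigma^{a_i}=x_ad^a_i\sigma^{a_i}.
\]
By (b) again, the finitely many equations \eqref{eq:pattern} hold at some later stage of the colimit, and we take that stage as $A_a$.

\emph{Step 2: homogeneity.} Carry out Step~1 for every $\kappa$. The \emph{colour} of a set $a$ of size $n\ge1$ is the list consisting of $A_a$, the $A_{a_i}$, the $d^a_i$ and $\sigma^a$. The possible colours form a set $\Gamma_n$ which does not depend on $\kappa$.

Call a sequence $(c_1,\dots,c_n)$ with $c_k\in\Gamma_k$ \emph{persistent} if for every cardinal $\nu$ there are an ordinal $\kappa$ and an $H\subseteq\kappa$ of cardinality at least $\nu$ such that, for $1\le k\le n$, every $k$-element subset of $H$ has colour $c_k$. The empty sequence is persistent.

Every persistent $(c_1,\dots,c_n)$ has a persistent extension. Otherwise, for each $c\in\Gamma_{n+1}$ choose a cardinal $\nu_c$ at which $(c_1,\dots,c_n,c)$ fails. Let $\nu$ be an infinite cardinal above $|\Gamma_{n+1}|$ and all the $\nu_c$. The Erd\H{o}s--Rado theorem \cite{ER} says that any colouring of the $(n+1)$-element subsets of a set of size $\beth_n(\nu)^+$ by $\nu$ colours is constant on those contained in some subset of size $\nu^+$. Apply it to a large enough witness $H$ for $(c_1,\dots,c_n)$. The constant colour $c$ so obtained contradicts the choice of $\nu_c$.

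There is therefore an infinite sequence of colours all of whose initial segments are persistent. It provides objects $A_n$ for $n\ge0$, morphisms $d^n_1,\dots,d^n_n\colon A_{n-1}\to A_n$, and elements $\sigma^n\in\Phi(A_{n-1},A_n)$. By \eqref{eq:pattern} these satisfy
\[ \varepsilon(\sigma^n)=d^n_n,\qquad \sigma^nd^{n-1}_i=d^n_i\sigma^{n-1}\quad(1\le i<n). \]

\emph{Step 3: collapse.} Let $Z$ be the colimit of the connected diagram formed by all the $d^n_i$. Its coprojections $q_n\colon A_n\to Z$ satisfy $q_nd^n_i=q_{n-1}$. The elements $q_n\sigma^n\in\Phi(A_{n-1},Z)$ are compatible, because
\[ q_n\sigma^nd^{n-1}_i=q_nd^n_i\sigma^{n-1}=q_{n-1}\sigma^{n-1}\qquad(1\le i\le n-1). \]
By (a) there is a $\sigma\in\Phi(Z,Z)$ with $\sigma q_{n-1}=q_n\sigma^n$ for all $n\ge1$. Now $\varepsilon(\sigma)q_{n-1}=q_nd^n_n=q_{n-1}$ for all $n\ge 1$, and so $\varepsilon(\sigma)=1_Z$.
\end{proof}

\subsection{Constructing the lift-representation}
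We first find a representing object in $\ck$, and afterwards move it into $\cb$.

\begin{lemma}\label{lem:outside}
Let $\cb$ be as in Theorem~\ref{thm:accessible}, and let $F\colon\cb\to\cv$ be accessible and weakly continuous. There are $(W,w)\in\El(F)$ and $z\colon W\to Z$ in $\ck$ such that $\hat wz^*\colon\ck(Z,C)\to FC$ is a trivial fibration for every $C\in\cb$.
\end{lemma}

\begin{proof}
The category of elements of an accessible functor $\cb_0\to\Set$ has a weakly initial set, given by the elements at $\mu$-presentable objects for a suitable $\mu$. Applying this to $\cv_0(I,F-)$ and using (W1), we obtain a weakly initial object $(W,w)$ of $\El(F)$. Apply it also to the functors
\[ C\longmapsto\cv_0(X,\cb(L,C))\times_{\cv_0(X,FC)}\cv_0(Y,FC) \]
for $i\colon X\to Y$ in $\ci$. We obtain for each $(L,\eta)$ a set $\Sigma(L,\eta)$ of problems such that every problem on $(L,\eta)$ with $i\in\ci$ is an image of one of them. Choose a $\Sigma$-tower $(L_\alpha,\eta_\alpha)$. Then $\pi_{\alpha+1,\alpha}$ solves every problem on $(L_\alpha,\eta_\alpha)$ with $i\in\ci$.

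The subcategory $\cb_0\subseteq\ck_0$ is accessible, accessibly embedded and closed under products. By \cite[Theorem~4.8]{AR} it therefore consists of the objects injective with respect to some set of morphisms. The small object argument gives a functor $T\colon\ck_0\to\ck_0$ with values in $\cb$, and natural morphisms $Z\to TZ$ along which every morphism from $Z$ to an object of $\cb$ extends. This $T$ is accessible, since its stages are built by colimits from a set of hom-functors.

Write $(i_k,C_k,x_k,y_k)$ for the members of $\Sigma(W,w)$, and let $\cm=W/\ck_0$. For $z\colon W\to Z$, form the pushout
\[
\xymatrix{X_k\cdot W\ar[r]^-{x_k}\ar[d]_{X_k\cdot z} & C_k\ar[d]\\ X_k\cdot Z\ar[r] & S_kZ}
\]
and put $T_kZ=TS_kZ$. We obtain morphisms $\bar x_k\colon X_k\to\ck(Z,T_kZ)$ and $g_k\colon C_k\to T_kZ$ with $z^*\bar x_k=(g_k)_*x_k$, and we put $\bar y_k=Fg_k\circ y_k$. All of these are natural in $Z\in\cm$, and
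\begin{equation}\label{eq:generic}
\hat wz^*\bar x_k=\bar y_ki_k .
\end{equation}

Given also $z'\colon W\to Z'$, let $\Phi(Z',Z)$ be the set of pairs $(u,(\ell_k))$, where $u\colon Z'\to Z$ is a morphism of $\cm$ and the $\ell_k\colon Y_k\to\ck(Z',T_kZ)$ satisfy
\[ \ell_ki_k=u^*\bar x_k,\qquad \hat w(z')^*\ell_k=\bar y_k. \]
This is functorial in $Z'$ by precomposition, and in $Z$ by means of the $T_k$. Let $\varepsilon(u,(\ell_k))=u$. We verify the hypotheses of Proposition~\ref{prop:collapse}.

(a) Connected colimits in $\cm$ are formed in $\ck$. A compatible family of pairs thus induces unique $u$ and $\ell_k$ on the colimit. The first equation can be tested on the coprojections, and the second on any one of them.

(b) Choose a regular $\mu\ge\lambda$ greater than the number of indices $k$, such that $W$ and the $Y_k$ are $\mu$-presentable, and such that $F$, $T$, $X_k\pw-$ and $Y_k\pw-$ preserve $\mu$-filtered colimits. Then $\cm$ is locally $\mu$-presentable, and a $\mu$-presentable $A\in\cm$ is $\mu$-presentable in $\ck_0$. The functor $\Phi(A,-)$ is a $\mu$-small limit of the functors
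\[ \cm(A,-),\quad \ck_0(A,Y_k\pw T_k-),\quad \ck_0(A,X_k\pw T_k-),\quad \cv_0(Y_k,FT_k-), \]
each of which preserves $\mu$-filtered colimits.

(c) Given $\kappa$, choose a morphism $(W,w)\to(L_\kappa,\eta_\kappa)$. The composites $z_\alpha\colon W\to L_\alpha$ make $(L_\alpha)_{\alpha\le\kappa}$ a tower in $\cm$, with $\hat\eta_\alpha=\hat wz_\alpha^*$. By \eqref{eq:generic}, each $(i_k,T_kL_\alpha,\bar x_k,\bar y_k)$ is a problem on $(L_\alpha,\eta_\alpha)$. These problems are solved by $\pi_{\alpha+1,\alpha}$, which says exactly that it is in the image of $\varepsilon$.

We conclude that there are $z\colon W\to Z$ and $\ell_k\colon Y_k\to\ck(Z,T_kZ)$ with $\ell_ki_k=\bar x_k$ and $\hat wz^*\ell_k=\bar y_k$.

Now let $C\in\cb$ and $i\colon X\to Y$ in $\ci$, and suppose that $x\colon X\to\ck(Z,C)$ and $y\colon Y\to FC$ satisfy $\hat wz^*x=yi$. The problem $(i,C,z^*x,y)$ on $(W,w)$ is the image of some $(i_k,C_k,x_k,y_k)$ under some $g\colon C_k\to C$. Together $x$ and $g$ induce a morphism $S_kZ\to C$. This extends to an $h\colon T_kZ\to C$, which satisfies $h_*\bar x_k=x$ and $hg_k=g$. Then $h_*\ell_ki=x$ and $\hat wz^*h_*\ell_k=Fh\circ\bar y_k=y$, so $h_*\ell_k$ is the required diagonal.
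\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accessible}]
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, Lemma~\ref{lem:outside} gives $Z_0\in\ck$ and trivial fibrations $\ck(Z_0,C)\to FC$ which are $\cv$-natural in $C\in\cb$.

We extend $Z_0$ to a chain $(Z_\xi)_{\xi\le\lambda}$ in $\ck$, taking colimits at limit ordinals. The restriction of $\ck(Z_\xi,-)$ to $\cb$ is accessible and preserves limits, so the lemma applies to it. We obtain morphisms $Z_\xi\to W_\xi\to Z_{\xi+1}$, with $W_\xi\in\cb$, such that $\ck(Z_{\xi+1},C)\to\ck(Z_\xi,C)$ is a trivial fibration for all $C\in\cb$.

The object $L=Z_\lambda$ is the $\lambda$-filtered colimit of the $W_\xi$, and so lies in $\cb$. Trivial fibrations are closed under inverse transfinite composition, so the composite $\cb(L,C)\to\ck(Z_0,C)\to FC$ is a trivial fibration. It is $\cv$-natural in $C$, and thus has the form $\hat\eta$ by the Yoneda lemma.
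\end{proof}

\section{The adjoint functor theorem and weak Vop\v{e}nka's principle}\label{sect:wvp}

We return to an arbitrary $\cv$. \emph{Weak Vop\v{e}nka's principle} says that $\Ord\op$ has no full embedding into the category $\Gra$ of graphs (sets with a binary relation).

By the main theorem of \cite{Wilson}, the principle is equivalent to the following statement. For every class $G$ there is a cardinal $\kappa$ such that, for every ordinal $\beta$, there is an elementary embedding $j$ of the universe into a transitive class containing $V_\beta$, with critical point $\kappa$, with $j(\kappa)>\beta$, and with $j(G\cap V_\beta)\cap V_\beta=G\cap V_\beta$. (As noted in the introduction of \cite{Wilson}, the clause $j(\kappa)>\beta$ may be included or omitted.)

The morphism in the next lemma is the one used by Wilson to derive the semi-weak Vop\v{e}nka principle. We need to know in addition that it commutes with the projections.

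\begin{lemma}\label{lem:split}
Assume weak Vop\v{e}nka's principle, and let $(G_\alpha)_{\alpha\in\Ord}$ be a tower in a full subcategory of a locally presentable category. There are a limit ordinal $\kappa>0$ and a morphism $s\colon G_\kappa\to G_{\kappa+1}$ such that $\pi_{\kappa+1,\alpha}s=\pi_{\kappa,\alpha}$ for all $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Every locally presentable category embeds fully in $\Gra$ \cite[Theorem~2.65]{AR}, so we may suppose that the $G_\alpha$ are graphs. Let $G$ be the class function $\alpha\mapsto(G_\alpha,(\pi_{\alpha,\gamma})_{\gamma\le\alpha})$, and take $\kappa$ as above. Let $g$ be the restriction of $G$ to $\kappa+2$. Choose $\beta$ with $g\in V_\beta$, and a corresponding $j$.

Then $j(g)$ is a tower of graphs indexed by $j(\kappa)+2$; write $\pi'$ for its transition maps. It extends $g$, since both are contained in the function $j(G\cap V_\beta)$. For $\alpha<\kappa$ we therefore have $j(G_\alpha)=G_\alpha\in V_\beta\subseteq j(V_\kappa)$. Hence $G_\alpha\in V_\kappa$, and $j$ fixes every vertex of $G_\alpha$.

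By elementarity $j$ restricts to a homomorphism $G_\kappa\to j(G_\kappa)$. Thus $s(v)=\pi'_{j(\kappa),\kappa+1}(j(v))$ defines a homomorphism $G_\kappa\to G_{\kappa+1}$. For $\alpha<\kappa$,
\[ \pi_{\kappa+1,\alpha}(s(v))=\pi'_{j(\kappa),\alpha}(j(v))=j(\pi_{\kappa,\alpha}(v))=\pi_{\kappa,\alpha}(v).\qedhere \]
\end{proof}

\begin{theorem}\label{thm:wvp}
Assume weak Vop\v{e}nka's principle. Let $\cb$ be a cellularly complete $\cv$-category such that $\cb_0$ embeds fully in a locally presentable category. Then $U\colon\cb\to\ca$ has a left lift-adjoint if and only if it is weakly continuous and satisfies the solution set condition.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For the converse, put $F=\ca(A,U-)$. The solution set condition and (W1) give a weakly initial object $(W,w)$ of $\El(F)$.

Let $\cb_0$ be full in the locally presentable category $\cm$. Let $W|\cm$ be Makkai's category \cite{Makkai} of objects $L\in\cm$ with a marked subset of $\cm(W,L)$, and morphisms preserving the markings. It is locally presentable \cite[Proposition~9.2]{BLV}. Send $(L,\eta)\in\El(F)$ to $L$, marked by all the morphisms $(W,w)\to(L,\eta)$. These markings are non-empty, so $f\colon L\to L'$ preserves them if and only if $Ff\circ\eta=\eta'$. Thus $\El(F)$ embeds fully in $W|\cm$.

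Suppose that $F$ has no lift-representation. Let $\Sigma$ assign to each object of $\El(F)$ a single problem which its identity does not solve, and take a $\Sigma$-tower. Lemma~\ref{lem:split} gives $\kappa$ and $s\colon(L_\kappa,\eta_\kappa)\to(L_{\kappa+1},\eta_{\kappa+1})$. Since $L_\kappa$ is the limit of the earlier stages, $\pi_{\kappa+1,\kappa}s=1$. But $\pi_{\kappa+1,\kappa}$ solves the problem assigned to $(L_\kappa,\eta_\kappa)$, and hence so does the identity. This is a contradiction.
\end{proof}

\begin{remark}
The solution set condition served only to embed $\El(F)$ in a locally presentable category. If $\cb$ is full in a locally presentable $\cv$-category $\ck$ and $F=\ck(A,-)$, then $\el$\unskip$\El(F)$ is already full in $A/\ck_0$. So under the principle, the inclusion of any full subcategory of $\ck$ closed under cellular limits has a left lift-adjoint.
\end{remark}

In the next theorem $\SSet$ may carry the Joyal or the Kan model structure, since these have the same cofibrations.

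\begin{theorem}\label{thm:reversal}
There is a cellularly complete simplicial category $\cb$ for which $\cb\to1$ satisfies the solution set condition but has no left lift-adjoint. If weak Vop\v{e}nka's principle fails, then $\cb_0$ embeds fully in a locally presentable category. Hence the assertion of Theorem~\ref{thm:wvp} is equivalent to the principle.
\end{theorem}

\begin{proof}
A \emph{ranking} of a pointed simplicial set $C$ assigns an ordinal $r(\sigma)$ to each simplex, in such a way that each $C_{\le\alpha}=\{\sigma\mid r(\sigma)\le\alpha\}$ is a pointed simplicial subset. Let $\mathcal R$ be the simplicial category of ranked pointed simplicial sets. An $n$-simplex of $\mathcal R(L,C)$ is a map $\Delta^n\times L\to C$ sending $\Delta^n\times *$ to $*$ and each $\Delta^n\times L_{\le\alpha}$ into $C_{\le\alpha}$. Small weighted limits in $\mathcal R$ are computed separately for each $\alpha$, and are preserved by the forgetful functor to $\SSet$.

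Regard the poset $\mathbf 2=\{0<1\}$ as a complete simplicial category. Let $\cb$ be the full subcategory of $\mathcal R\times\mathbf 2$ consisting of the terminal object $\top=(\Delta^0,1)$ and those $(C,0)$ for which $C$ is a contractible Kan complex with at least two vertices. It is closed under products and powers.

Filler projections, and hence projections from limits of cellular towers, are trivial fibrations on underlying simplicial sets. So if the codomain of such a projection lies in $\cb\setminus\{\top\}$, then so does its domain. A filler object over $\top$ is a product of powers, because $\cb(\top,C)$ is empty for $C\neq\top$. A tower of copies of $\top$ has limit $\top$. Thus $\cb$ is cellularly complete. Every object other than $\top$ is weakly initial, by means of the constant maps. The functor $\cb\to 1$ therefore satisfies the solution set condition, and it preserves all limits.

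A left lift-adjoint would be an $L$ such that every $\cb(L,C)$ is a contractible Kan complex. Certainly $L\ne\top$. Let $\gamma$ bound the ranks in $L$. Embed $L\vee L$ in a contractible Kan complex $C$, giving rank $0$ to the simplices of $L\vee L$ and rank $\gamma+1$ to all others. An edge of $\cb(L,C)$ between the two inclusions would be a map $\Delta^1\times L\to L\vee L$. There is no such map, since the two copies of a vertex of $L$ other than the base point are not joined by an edge of $L\vee L$.

Finally, suppose that $\alpha\mapsto G_\alpha$ is a full embedding $\Ord\op\to\Gra$. Let $\cm$ be the locally presentable category whose objects are pointed simplicial sets $C$ equipped, for each $n$, with a graph $H_n$ and a function from its vertices to $C_n$. For a ranked $C$, take $H_n=\sum_{\sigma\in C_n}G_{r(\sigma)}$ with the evident function. To lift a pointed map $f$ to a morphism of $\cm$ is to give homomorphisms $G_{r(\sigma)}\to G_{r(f\sigma)}$ for all $\sigma$. This is possible exactly when $f$ does not increase ranks, and the lift is then unique. So $\mathcal R_0$ embeds fully in $\cm$, and $\cb_0$ embeds fully in $\cm\times\mathbf 2$.
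\end{proof}

\section{Accessibility and lift-colimits}\label{sect:colimits}

Let $\cv$ be combinatorial. A \emph{lift-colimit} of $S\colon\cd\to\cb$, weighted by $Q\colon\cd\op\to\cv$ with $\cd$ small, is a lift-representation of the $\cv$-functor $C\mapsto[\cd\op,\cv](Q,\cb(S-,C))$. The weight need not be cofibrant.

For a set $\cj$ of morphisms in a $\cv$-category $\ck$, let $\Inj(\cj)$ be the full subcategory of those $C$ for which $\ck(j,C)$ is a trivial fibration for every $j\in\cj$.

\begin{theorem}\label{thm:colimits}
For an accessible $\cv$-category $\cb$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\cb$ has cofibrantly-weighted limits and limits of small cellular towers.
\item $\cb$ is cellularly complete.
\item $\cb$ has all lift-colimits.
\item $\cb$ is equivalent to $\Inj(\cj)$ for a set $\cj$ of morphisms in a presheaf $\cv$-category.
\end{enumerate}
\end{theorem}

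\begin{proof}
Remark~\ref{rmk:weights} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), embed $\cb$ in $\ck=[\cb_\lambda\op,\cv]$ and form the colimit $Q*S$ there. The $\cv$-functor to be represented is the restriction of $\ck(Q*S,-)$. It is accessible and preserves limits, so Theorem~\ref{thm:accessible} applies.

For (iii)$\Rightarrow$(iv) we follow \cite{LR}. The lift-colimit of $\cb_\lambda\to\cb$ weighted by $Z\in\ck$ is a morphism $j_Z\colon Z\to Z'$ with $Z'\in\cb$ and $\cb\subseteq\Inj(\{j_Z\})$. Let $\cj$ consist of the $j_Z$, as $Z$ runs through representatives of the $\lambda$-presentable objects. Suppose that $C\in\Inj(\cj)$. Any $Z\to C$ with $Z$ $\lambda$-presentable factors through $Z'$, and hence through an object of $\cb_\lambda$. The objects of $\cb_\lambda$ over $C$ thus form a final, $\lambda$-filtered, full subcategory of the $\lambda$-presentable objects over $C$. Therefore $C\in\cb$.

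For (iv)$\Rightarrow$(i), the definition of cofibrant weight shows that $\Inj(\cj)$ is closed under cofibrantly-weighted limits in the presheaf $\cv$-category $\ck$. Consider the class of those $p\colon P\to L$ in $\ck$ for which
\[ \ck(Z',P)\longrightarrow\ck(Z,P)\times_{\ck(Z,L)}\ck(Z',L) \]
is a trivial fibration for every $Z\to Z'$ in $\cj$. This class is closed under products, pullbacks and inverse transfinite composition. By the pushout-product axiom it contains $i\pw C$ for each cofibration $i$ and each $C\in\Inj(\cj)$, and so it contains the filler projections of $\Inj(\cj)$. If $p$ is in the class and $L\in\Inj(\cj)$, then $P\in\Inj(\cj)$. By induction on length, a cellular tower in $\Inj(\cj)$ is therefore cellular in $\ck$, and its limit in $\ck$ lies in $\Inj(\cj)$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $\cb$ be accessible, with powers and enough cofibrantly-weighted limits. If every object is regular, then $\cb$ satisfies the conditions of Theorem~\ref{thm:colimits}.
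\end{corollary}

\begin{proof}
The inclusion $\cb\to\ck$ is accessible, so satisfies the solution set condition. Theorem~\ref{thm:regular}, applied at the objects $Q*S$, gives (iii).
\end{proof}

The weights under which trivial fibrations are stable are, by definition, the cofibrant ones. Read in terms of weighted limits, the theorem-schemas of \cite{LR} would therefore give Theorem~\ref{thm:colimits} with no mention of towers. The next example, suggested by almost ring theory \cite{GR}, shows that this fails.

\begin{example}\label{ex:almost}
We construct an accessible simplicial category which has all cofibrantly-weighted limits and limits of countable cellular towers, but no lift-colimit of the empty diagram.

Let $N$ be the discrete additive monoid of non-negative reals. Let $\ck$ consist of the simplicial sets with an $N$-action, and write $u^t$ for the action of $t$. Call $p\colon P\to L$ in $\ck$ \emph{almost trivial} if, for each $t>0$, each $n\ge0$, and each commutative square of simplicial sets $(x\colon\partial\Delta^n\to P,\ y\colon\Delta^n\to L)$, the square $(u^tx,u^ty)$ has a diagonal. Let $\cb$ consist of the $C$ for which $C\to1$ is almost trivial. It is a small injectivity class in $\ck_0$ in the ordinary sense.

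Almost trivial maps are closed under products, pullbacks and retracts. They are closed under composition, as one sees by halving $t$. Given an $\omega$-tower $(L_m)$ of them, the projection $\lim L_m\to L_0$ is also almost trivial. Indeed, given $(x,y)$ and $t$, choose $0=t_0<t_1<\dots<t$. Starting from $y_0=y$, choose $y_{m+1}\colon\Delta^n\to L_{m+1}$ extending $u^{t_{m+1}}x_{m+1}$ and lying over $u^{t_{m+1}-t_m}y_m$. The simplices $u^{t-t_m}y_m$ then form the required diagonal. By induction, the same conclusion holds for all countable towers which are continuous at limit ordinals.

For $C\in\cb$, the map $\Delta^k\pw C\to\partial\Delta^k\pw C$ is almost trivial, because a pushout-product of two boundary inclusions adds only finitely many simplices. Filtering by skeleta, $i\pw C$ is almost trivial for every monomorphism $i$. Hence $\cb$ is closed under products, powers, filler objects, retracts, and limits of countable cellular towers. A cofibrant weight is a retract of a complex of cells $\Delta^n\cdot\cd(D,-)$. Such cells can be attached in order of dimension, and so in $\omega$ steps. Thus $\cb$ is closed under all cofibrantly-weighted limits. Being a small injectivity class closed under powers, it is accessible as a simplicial category by \cite[Theorem~4.8]{AR} and \cite[Corollary~8.12]{BLV}.

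Suppose that $L\in\cb$ and that $\cb(L,C)$ is a contractible Kan complex for all $C\in\cb$. Taking $n=0$ in the definition shows that $L$ is non-empty. Starting from $\partial\Delta^1\times L$, attach a free cell $N\times\Delta^n$ along $u^tx$ for every $n\ge1$, every $t>0$ and every map $x$ from $\partial\Delta^n$, and repeat this $\omega$ times. The result $C$ lies in $\cb$ and has no new vertices. Its new edges form a free $N$-set, and the source of each generator is of the form $u^tv$ with $t>0$.

The two inclusions $L\to C$ are joined by an equivariant homotopy $\Delta^1\times L\to C$. This assigns to each vertex $v$ of $L$ an edge $e(v)$ from $(0,v)$ to $(1,v)$, which is necessarily new. Write $e(v)=u^{\delta(v)}e_0$ with $e_0$ a generator. Equivariance gives $\delta(u^tv)=t+\delta(v)$. The source of $e_0$ is $(0,u^tv')$ for some vertex $v'$ and some $t>0$, so $v=u^{\delta(v)+t}v'$. Hence $\delta(v)=\delta(v)+t+\delta(v')>\delta(v)$, which is absurd.

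In particular $\cb\to1$ is accessible and satisfies all the hypotheses of \cite[Theorem~7.7]{BLV}, but has no left lift-adjoint.
\end{example}

\section{Examples and applications}\label{sect:examples}

\subsection{The classical, weak and 2-categorical cases}
Suppose that the morphism $t\colon M\to Y$ of Section~\ref{sect:regular} is always a trivial fibration. Then it has a section $r_0$ with $r_0i=j$, and $r=r_0\pw C$ shows that every object is regular.

This applies to the trivial and split model structures of \cite{BLV}, whose trivial fibrations are the isomorphisms and the split epimorphisms respectively. It also applies to $\Cat$, where $t$ is an equivalence with a section. In these cases shrink-adjoints and lift-adjoints coincide \cite[Examples~3.8]{BLV}, and what we gain is an exact converse. For instance, Corollary~\ref{cor:regular} and Theorem~\ref{thm:accessible} give:
\begin{itemize}
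\item An accessible 2-functor out of an accessible 2-category with flexible limits has a left shrink-adjoint if and only if it is weakly continuous.
\end{itemize}

\subsection{Bases with non-cofibrant objects}
The theorem of \cite{BLV} requires powers by all objects of $\cv$. For chain complexes over a commutative ring, or 2-categories with the Gray tensor product, these need not be cofibrantly-weighted limits. Theorems~\ref{thm:accessible}, \ref{thm:wvp} and~\ref{thm:colimits} apply to both bases, and assume no powers by non-cofibrant objects.

\subsection{Simplicial enrichment and $\infty$-cosmoi}
Give $\SSet$ the Joyal model structure. An $\infty$-cosmos \cite{RV} has powers and enough cofibrantly-weighted limits, and cosmological functors preserve them \cite[Section~9.4]{BLV}.

\begin{proposition}
In a model $\SSet$-category whose split monomorphisms are cofibrations, every fibrant object $C$ is regular. The morphisms $r$ witnessing this are weak equivalences.
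\end{proposition}

\begin{proof}
The inclusion $Y\to M$ is a trivial cofibration, so it induces a trivial fibration $M\pw C\to Y\pw C$. The morphism $t\pw C$ is a section of this, and hence is a trivial cofibration. Since $i\pw C$ is a fibration, the square
\[
\xymatrix{Y\pw C\ar[r]^1\ar[d]_{t\pw C} & Y\pw C\ar[d]^{i\pw C}\\ M\pw C\ar[r]_{j\pw C}\ar@{.>}[ur]^r & X\pw C}
\]
has a diagonal, which is a weak equivalence by two-out-of-three.
\end{proof}

This covers the $\infty$-cosmoi of quasicategories, complete Segal spaces, Segal categories and $\Theta_n$-spaces. Using the injective model structure on the arrow category of $\SSet$, it also covers isofibrations of quasicategories. Equivalences preserve limits and cartesian edges, so the same morphisms $r$ show that all objects are regular in the $\infty$-cosmos of quasicategories with limits of a given shape, and in that of cartesian fibrations of quasicategories. All of these $\infty$-cosmoi are accessible \cite{BLV,BL}. If $\cb$ is any one of them, we obtain the following.
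\begin{itemize}
\item A cosmological functor $\cb\to\ca$ has a left lift-adjoint if and only if it satisfies the solution set condition.
\item An arbitrary accessible simplicial functor $\cb\to\ca$ has a left lift-adjoint if and only if it is weakly continuous. It then has a left shrink-adjoint, whether or not it preserves limits.
\item $\cb$ has lift-colimits for all weights.
\end{itemize}
The last two statements hold for every accessible $\infty$-cosmos with limits of small cellular towers, regular or not. The axioms of \cite{RV} provide limits of countable towers only, and we do not know whether an accessible $\infty$-cosmos must have the longer ones.

\end{document}
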